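\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{A short proof of heterotic T-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baraglia and Hekmati that T-duality exchanges string classes, induces an isomorphism of heterotic Courant algebroids and preserves the heterotic equations of motion. The dual data are obtained by descending a single $3$-form. The invariance of the equations is reduced to the Kaluza-Klein formula for scalar curvature, by dualising one circle at a time on the gauge bundle and then varying the action. No generalised curvature is used, and no Ricci tensor of a bundle metric is computed.
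\end{abstract}

\maketitle

\section{Introduction}

At low energy, a background for the heterotic string is made of a metric $g$, a connection $A$ on a principal $G$-bundle, a $3$-form $H$ and a dilaton $\varphi$. The $3$-form is tied to the curvature $F$ of $A$ by the anomaly cancellation condition $dH=\la F\wedge F\ra$, and the four fields obey coupled equations of Einstein and Yang-Mills type. From a background invariant under a torus, T-duality produces a second one, usually on a different manifold. The global form of this statement is a theorem of Baraglia and Hekmati \cite{bh}. Our aim is to give a simpler proof of it.\\

The theorem concerns a principal $G\times T$-bundle $P\to M$, with $G$ compact, connected and semisimple and $T$ a torus. Put $X=P/G$ and $P_0=P/T$. Let $h\in H^3(P,\Z)$ be a string class and let $(\hat P,\hat h)$ be any T-dual of $(P,h)$ over $P_0$ in the ordinary sense. There are four assertions.
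\begin{enumerate}
\item The bundle $\hat P$ is pulled back from a torus bundle $\hat X\to M$ exactly when a class $\kappa\in H^2(G,H^1(T,\Z))$ vanishes. In that case $\hat X$ is unique and $\hat h$ is a string class (Proposition \ref{top}).
\item If $\kappa=0$, then for any compatible choice of connections $h$ and $\hat h$ are represented by extended actions $\Phi,\hat\Phi$ with
\begin{equation}\label{het}
\hat\Phi-\Phi=d_G(\theta^i\wedge\hat\theta_i),
\end{equation}
where $\theta,\hat\theta$ are the torus connections. T-duality then commutes with reduction and gives an isomorphism $\cH/T\simeq\hat\cH/\hat T$ of the associated Courant algebroids (Propositions \ref{exist} and \ref{iso}).
\item This isomorphism acts on T-dualisable generalised metrics by the global heterotic Buscher rules (Proposition \ref{buscher}).
\item After a shift of the dilaton it preserves the heterotic equations of motion and, separately, the dilaton equation (Proposition \ref{main}).
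\end{enumerate}
These are Propositions 4.5, 4.6, 4.12, 4.13, 6.4 and 7.3 of \cite{bh}, in the numbering of the arXiv version. We prove them for tori of any rank and pairings of any signature, and use no result of \cite{bh}. One misprinted sign in the dilaton equation has to be corrected; see Remark \ref{sign}.\\

In \cite{bh}, assertion (2) is proved by expanding Chern-Simons forms in components, and (4) by computing all components of the Ricci tensor with torsion on $G$-bundles and on torus bundles. Cort\'es and David \cite{cd} later constructed T-duals for a wider class of transitive Courant algebroids of neutral signature. Garcia-Fernandez \cite{gf2} and \v{S}evera and Valach \cite{sv} explained the invariance of the equations through a Ricci tensor defined on any Courant algebroid with a divergence operator. The shortest route to (4) that we know is that of \cite{sv}. It constructs generalised Ricci and scalar curvatures from the bracket, and relies on the calculation in \cite{gf1} to identify their vanishing with the heterotic equations. These theories have applications which our argument does not have, but the theorem above does not need them.\\

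Our proof has two steps. For (2), ordinary T-duality supplies a $3$-form $k$ on $P_0$ which is shared by $h$ and $\hat h$. Adding a Chern-Simons form to $k$ makes its differential basic and its restriction to the fibres exact. Since $H^1(G,\R)=H^2(G,\R)=0$, the sum descends to $M$ up to an exact form. This solves the problem on both sides at once.

For (4), we note that the equations are the Euler-Lagrange equations of one function $S$, and that T-duality is a bijection between invariant fields. It is therefore enough to compare $S$ with $\hat S$. On $P$ the gauge field becomes part of the metric, and there the duality is a composition of dualities along single circles. For one circle, $S$ is given by a formula in which the symmetry is visible, Equation (\ref{visible}). That formula and Lemma \ref{kk} are the only curvature calculations on bundles.

The ingredients of this second step are known separately. The use of the exact Courant algebroid on $P$ is due to \cite{bh}, and the corresponding reduction of the action is studied in \cite{vys}. The symmetry (\ref{visible}) is the standard way to see Buscher's duality \cite{bus} in the effective action; for heterotic versions see \cite{ms}, and \cite{bjo} for one isometry with non-abelian gauge fields. Factorisation into circle dualities is familiar from \cite{gpr}. The passage from the action to the equations is symmetric criticality \cite{pal}, and the link between the invariance of the scalar curvature and the exchange of critical points is pointed out in \cite[Chapter 10]{gfs} for exact Courant algebroids. What we contribute is the descent argument, and the observation that these ingredients together prove the full global statement.\\

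Section \ref{sec2} recalls how string classes give Courant algebroids and proves two lemmas on principal bundles. Section \ref{sec3} proves (1) and (2). Section \ref{sec4} lifts generalised metrics to $P$ and proves (3). Section \ref{sec5} proves (4).

\section{Heterotic Courant algebroids}\label{sec2}

Throughout, $G$ is a compact, connected, semisimple Lie group and $c=\la\ ,\ \ra$ is a non-degenerate invariant symmetric form on its Lie algebra $\g$. Manifolds are connected but need not be compact. We omit pullback symbols and sum over repeated indices.

\subsection{Extended actions}

For a closed $3$-form $\Lambda$ on a manifold $Q$, let $E_\Lambda$ be the Courant algebroid $TQ\oplus T^*Q$ with
\begin{align*}
\la Y+\eta,Z+\zeta\ra&=\tfrac12\big(\eta(Z)+\zeta(Y)\big),\\
[Y+\eta,Z+\zeta]&=[Y,Z]+\mathcal L_Y\zeta-i_Zd\eta+i_Zi_Y\Lambda .
\end{align*}
A $2$-form $b$ gives an isomorphism $e^b\colon E_{\Lambda+db}\to E_\Lambda$, $Y+\eta\mapsto Y+\eta+i_Yb$.

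Let $P\to X$ be a principal $G$-bundle. We write $x$ both for an element of $\g$ and for the vector field it generates. An \emph{extended action} is a sum $\Phi=\Lambda+\xi$ of a closed invariant $3$-form on $P$ and an equivariant linear map $x\mapsto\xi_x\in\Omega^1(P)$, such that
\[
d\xi_x=i_x\Lambda,\qquad i_x\xi_x=-\la x,x\ra .
\]
Equivalently $d_G\Phi=c$, where $d_G=d-\iota$ is the Cartan differential and $(\iota\omega)_x=i_x\omega$. If $b$ is an invariant $2$-form, then $\Phi+d_Gb=(\Lambda+db)+(\xi-\iota b)$ is again an extended action.

For a connection $A$ with curvature $F$, the Chern-Simons form
\[
CS(A)=\la A\wedge F\ra-\tfrac16\la A\wedge[A\wedge A]\ra
\]
satisfies $dCS(A)=\la F\wedge F\ra$ and $i_xCS(A)=\la dA,x\ra$. Hence the extended actions with $\xi=-\la A,\cdot\ra$ are precisely
\[
\Phi(A,H)=H-CS(A)-\la A,\cdot\ra,\qquad H\in\Omega^3(X),\quad dH=\la F\wedge F\ra .
\]
On a fibre, $-CS(A)$ restricts to the Cartan $3$-form, whose class we denote by $\omega_3$. A \emph{real string class} is a class in $H^3(P,\R)$ restricting to $\omega_3$ on the fibres.

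\subsection{Extended actions from string classes}

\begin{lemma}\label{koszul}
If $\eta\colon\g\to\Omega^1(P)$ is linear and equivariant and $i_x\eta_x=0$ for all $x$, then $\eta=\iota\beta$ for an invariant $2$-form $\beta$.
\end{lemma}
\begin{proof}
Choose a connection $A$ and put $\beta(Y,Z)=\eta_{AY}(Z)-\eta_{AZ}(Y)-\eta_{AY}(AZ)$. Since $\eta_x(y)=-\eta_y(x)$, this is skew and $i_x\beta=\eta_x$.
\end{proof}

\begin{lemma}\label{descent}
Let $\beta\in\Omega^3(P)$ be exact on a fibre, and suppose that $d\beta$ is a form on $X$. Then $\beta$ is the sum of a form on $X$ and an exact form. Moreover $H^3(X,\R)\to H^3(P,\R)$ is injective.
\end{lemma}
\begin{proof}
As $H^1(G,\R)=H^2(G,\R)=0$, we have the Serre exact sequence
\[
0\to H^3(X,\R)\to H^3(P,\R)\to H^3(G,\R)\to H^4(X,\R).
\]
The last map is the transgression, which takes $[\beta|_G]=0$ to $[d\beta]$. So after subtracting a form on $X$ we may assume that $\beta$ is closed. Its class then vanishes on the fibre, and so comes from $X$.
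\end{proof}

\begin{proposition}\label{string}
Let $h$ be a real string class. For any connection $A$ there is an extended action $\Phi(A,H)$ whose $3$-form represents $h$. Any two extended actions representing $h$ differ by $d_Gb$ for an invariant $2$-form $b$. Both statements also hold with all data invariant under a torus acting on $P$ and commuting with $G$.
\end{proposition}
\begin{proof}
For the first statement apply Lemma \ref{descent} to $\Lambda+CS(A)$, where $\Lambda$ represents $h$. For the second, Lemma \ref{koszul} allows us to assume that the two actions have the same $\xi$. Their difference is then a closed $3$-form on $X$ which is exact on $P$, hence on $X$. For the last statement, average over the torus.
\end{proof}

\subsection{Reduction}\label{red}

Given $\Phi=\Lambda+\xi$, the sections $\alpha(x)=x+\xi_x$ span a subbundle $K\subset E_\Lambda$ on which the pairing is $-c$, and $[\alpha(x),\cdot\,]=\mathcal L_x$. The invariant sections of $K^\perp$ are closed under the bracket, and make $\cH_\Phi=K^\perp/G$ a Courant algebroid on $X$ \cite[Theorem 3.3]{bcg}. For invariant $b$, the map $e^b$ induces an isomorphism $\cH_{\Phi+d_Gb}\to\cH_\Phi$. By Proposition \ref{string}, $\cH_\Phi$ therefore depends up to isomorphism only on the string class. The same is true equivariantly when a torus acts.

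Let $\g_P$ be the adjoint bundle and $Y^A$ the horizontal lift of $Y$. For $\Phi=\Phi(A,H)$ we identify $TX\oplus\g_P\oplus T^*X$ with $\cH_\Phi$ by
\begin{equation}\label{split}
(Y,s,\eta)\mapsto Y^A+s+\la A,s\ra+\eta .
\end{equation}
Thus $\cH_\Phi/T^*X$ is the Atiyah algebroid $TP/G$, with the pairing $c$ on $\g_P$. This is what it means for $\cH_\Phi$ to be a \emph{heterotic Courant algebroid}. The $\g_P$-component of $[Y,s]$ is $\nabla^A_Ys$. The $T^*X$-component of $[Y,Z]$ is $i_Zi_YH$, since $CS(A)$ vanishes on triples of horizontal vectors. So $(A,H)$ is the pair attached to this splitting in the classification of transitive Courant algebroids \cite{bre,csx}.

\section{Heterotic T-duality}\label{sec3}

\subsection{Ordinary T-duality}

Let $T=\R^n/\Z^n$ and let $\hat T$ be the dual torus. Let $Q,\hat Q\to N$ be principal $T$- and $\hat T$-bundles, with fibre product $C$. We write $t_i,\hat t^i$ for the generating vector fields, $\theta^i,\hat\theta_i$ for connections, and $f^i=d\theta^i$, $\hat f_i=d\hat\theta_i$ for their curvatures. If $(Q,h)$ and $(\hat Q,\hat h)$ are T-dual, where $h,\hat h$ are integral classes of degree $3$, then the following hold \cite[Section 2]{brs}, \cite[Sections 3 and 4]{bar}. They are all that we use of the definition.
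\begin{enumerate}
\item[(T1)] The classes $h$ and $\hat h$ agree on $C$.
\item[(T2)] If $Q$ is trivial over a submanifold $N'\subset N$, then $h|_{N'\times T}=h'+\hat c_i\smallsmile y^i$. Here $h'\in H^3(N',\Z)$, the $\hat c_i$ are the Chern classes of $\hat Q|_{N'}$, and the $y^i$ are the standard generators of $H^1(T,\Z)$.
\item[(T3)] For any connections there is a $3$-form $k$ on $N$ such that $h,\hat h$ are represented by the closed forms
\begin{equation}\label{ord}
\Lambda=k+\hat f_i\wedge\theta^i,\qquad\hat\Lambda=k+f^i\wedge\hat\theta_i .
\end{equation}
\end{enumerate}

\begin{definition}
A \emph{duality} is a quadruple $(\theta,\hat\theta,\Lambda,\hat\Lambda)$ of connections and closed invariant $3$-forms on $Q,\hat Q$, with $\hat\Lambda-\Lambda=d(\theta^i\wedge\hat\theta_i)$ on $C$.
\end{definition}

A form on $C$ which is pulled back from both $Q$ and $\hat Q$ is a form on $N$. So the condition is equivalent to (\ref{ord}).

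Following Cavalcanti and Gualtieri \cite{cg}, define $\phi\colon E_\Lambda/T\to E_{\hat\Lambda}/\hat T$ by declaring $\phi(Y+\eta)=\hat Y+\hat\eta$ when some vector $Z$ on $C$ projects to $Y$ and $\hat Y$ and
\begin{equation}\label{rel}
\hat\eta=\eta-i_Z(\theta^i\wedge\hat\theta_i).
\end{equation}
In the splittings given by the connections, $\phi$ is the identity on $TN\oplus T^*N$, and
\begin{equation}\label{swap}
\phi(t_i)=-\hat\theta_i,\qquad\phi(\theta^i)=-\hat t^i .
\end{equation}
It is an isomorphism of Courant algebroids on $N$. Indeed, $e^{-\theta^i\wedge\hat\theta_i}$ takes the $\Lambda$-twisted structure on $C$ to the $\hat\Lambda$-twisted one, and the bracket and pairing are compatible with projecting vector fields and pulling back forms. The inverse of $\phi$ comes from the reversed duality.

Given $1$-forms $\lambda^i,\hat\lambda_i$ and a $2$-form $\beta_0$ on $N$, put
\[
\theta'=\theta+\lambda,\quad\hat\theta'=\hat\theta+\hat\lambda,\quad
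\beta=\beta_0+\hat\lambda_i\wedge\theta'^i,\quad\hat\beta=\beta_0+\lambda^i\wedge\hat\theta_i .
\]
Then
\begin{equation}\label{shift}
\theta'^i\wedge\hat\theta'_i=\theta^i\wedge\hat\theta_i+\hat\beta-\beta .
\end{equation}
Hence $(\theta',\hat\theta',\Lambda+d\beta,\hat\Lambda+d\hat\beta)$ is a duality, and by (\ref{rel}) its isomorphism is $e^{-\hat\beta}\phi\,e^{\beta}$. We call it a \emph{shift} of the original duality. Note that $\theta'$ is arbitrary, and that $\beta$ can be any invariant $2$-form with $\beta(t_i,t_j)=0$.

\subsection{The dual string class}

From now on $P\to M$ is a principal $G\times T$-bundle, $X=P/G$ and $P_0=P/T$. Fix an integral lift of $\omega_3$. A \emph{string class} is a class $h\in H^3(P,\Z)$ restricting to it on the $G$-orbits. Let $\kappa\in H^2(G,H^1(T,\Z))$ be the corresponding K\"unneth component of the restriction of $h$ to a fibre $G\times T$.

\begin{proposition}\label{top}
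Let $h$ be a string class and $(\hat P,\hat h)$ a T-dual of $(P,h)$ over $P_0$. Then $\hat P$ is the pullback of a $\hat T$-bundle $\hat X\to M$ if and only if $\kappa=0$. In that case $\hat X$ is unique up to isomorphism, and $\hat h$ restricts to $\omega_3$ on the fibres $G\times\hat T$.
\end{proposition}
\begin{proof}
This step is argued as in \cite{bh}. By (T2), $h|_{G\times T}=\omega_3+\kappa$, and $\kappa$ is the Chern class of the restriction of $\hat P$ to a fibre of $P_0\to M$. Since $H^1(G,\Z)=0$, the Serre sequence
\[
0\to H^2(M,\Z^n)\to H^2(P_0,\Z^n)\to H^2(G,\Z^n)
\]
is exact. This gives the criterion and the uniqueness. If $\kappa=0$, restrict (T1) to $G\times\{1\}\times\hat T$ to get $\hat h|_{G\times\hat T}=\omega_3$.
\end{proof}

We now take $\hat P=P_0\times_M\hat X$ and $C=P\times_{P_0}\hat P$.

\begin{definition}
A \emph{heterotic duality} $(\theta,\hat\theta,\Phi,\hat\Phi)$ consists of $G$-invariant connections for $P,\hat P\to P_0$ and torus-invariant extended actions on $P,\hat P$ satisfying (\ref{het}) on $C$. Such connections $\theta,\hat\theta$ are \emph{compatible} with torus-invariant $G$-connections $A,\hat A$ on $P,\hat P$ if
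\[
\la\hat A-A,x\ra=i_x(\theta^i\wedge\hat\theta_i)\quad\text{for all }x\in\g .
\]
\end{definition}

The $3$-form part of a heterotic duality is a duality over $P_0$. By (\ref{shift}), a shift by $G$-invariant forms $\lambda,\hat\lambda,\beta_0$ gives a new heterotic duality, with extended actions $\Phi+d_G\beta$ and $\hat\Phi+d_G\hat\beta$.

\begin{proposition}\label{exist}
In Proposition \ref{top} suppose that $\kappa=0$. For any compatible $(\theta,\hat\theta,A,\hat A)$ there are invariant $3$-forms $H,\hat H$ on $X,\hat X$ such that $\Phi(A,H)$, $\Phi(\hat A,\hat H)$ represent $h,\hat h$ and form a heterotic duality with $\theta,\hat\theta$. Moreover, the Chern classes of $X,\hat X$ and the curvature $F_0$ of a connection on $P_0$ satisfy $c^i\smallsmile\hat c_i=[\la F_0\wedge F_0\ra]$ in $H^4(M,\R)$.
\end{proposition}
\begin{proof}
First let $A=\hat A=A_0$ be a connection on $P_0$, and let $\theta,\hat\theta$ be connections on $X,\hat X$. Take $k\in\Omega^3(P_0)$ as in (T3). Then
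\[
d\big(k+CS(A_0)\big)=\la F_0\wedge F_0\ra-f^i\wedge\hat f_i
\]
is a form on $M$. On a $G$-orbit $\hat f_i$ vanishes, so $k$ represents $\omega_3$ there and $k+CS(A_0)$ is exact. By Lemma \ref{descent} we may change $k$ by an exact form so that $k=\overline H-CS(A_0)$ with $\overline H\in\Omega^3(M)$. Then
\begin{equation}\label{normal}
\Phi=\Phi(A_0,\overline H+\hat f_i\wedge\theta^i),\qquad\hat\Phi=\Phi(A_0,\overline H+f^i\wedge\hat\theta_i)
\end{equation}
represent $h,\hat h$ and satisfy (\ref{het}). The relation $d\overline H=\la F_0\wedge F_0\ra-f^i\wedge\hat f_i$ gives the last claim.

In general, shift this heterotic duality so that it has the prescribed $\theta,\hat\theta$. By (\ref{het}) and compatibility, $\xi+\la A,\cdot\ra=\hat\xi+\la\hat A,\cdot\ra$ on $C$. The common value $\eta$ therefore lives on $P_0$, and $i_x\eta_x=0$. Write $\eta=\iota\beta_0$ by Lemma \ref{koszul}. A shift by $\beta_0$ gives $\xi=-\la A,\cdot\ra$ and $\hat\xi=-\la\hat A,\cdot\ra$, as required.
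\end{proof}

\subsection{The isomorphism of Courant algebroids}

Fix any heterotic duality, and write $\cH=\cH_\Phi$, $\hat\cH=\cH_{\hat\Phi}$. The torus-invariant sections of these define Courant algebroids $\cH/T$ and $\hat\cH/\hat T$ on $M$.

\begin{proposition}\label{iso}
We have $\phi(\alpha(x))=\hat\alpha(x)$ for all $x\in\g$, and $\phi$ induces an isomorphism of Courant algebroids $\cH/T\to\hat\cH/\hat T$.
\end{proposition}
\begin{proof}
The $1$-form part of (\ref{het}) is (\ref{rel}) for $Z=x$, which is the first claim. Thus $\phi$ takes $K$ to $\hat K$ and $K^\perp$ to $\hat K^\perp$. It is $G$-equivariant because $\theta,\hat\theta$ are $G$-invariant. So it identifies the $G\times T$-invariant sections of $K^\perp$ with the $G\times\hat T$-invariant sections of $\hat K^\perp$, together with their brackets, pairings and projections to $TM$.
\end{proof}

\section{Generalised metrics}\label{sec4}

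\subsection{Lifting to the principal bundle}

\begin{definition}
An (admissible) \emph{generalised metric} is a negative definite subbundle $V\subset\cH_\Phi$ which the anchor maps isomorphically to $TX$. Its \emph{lift} is the $G$-invariant subbundle $W=K\oplus V$ of $E_\Lambda$.
\end{definition}

For a symmetric form $\gamma$ and a $2$-form $b$, write $\Gr(\gamma,b)=\{Y-\gamma Y+i_Yb\}$. The pairing on this graph is $-\gamma$.

\begin{lemma}\label{lift}
The lift of $V$ is a graph $\Gr(\gamma,b)$. There is a unique triple $(g,A,H)$, with $g$ a Riemannian metric on $X$, such that
\[
\gamma=g+\la A,A\ra,\qquad\Phi+d_Gb=\Phi(A,H).
\]
If $\Phi=\Phi(A_0,H_0)$ and $a=A-A_0$, then $b=\la A_0\wedge a\ra+B$ with $B\in\Omega^2(X)$, and in the splitting (\ref{split}) given by $A_0$,
\begin{align}
V&=\big\{\big(Y,\,-a(Y),\,i_YB-gY-\la a(Y),a\ra\big):Y\in TX\big\},\label{V}\\
H&=H_0+dB+2\la a\wedge F_0\ra+\la a\wedge d_{A_0}a\ra+\tfrac13\la a\wedge[a\wedge a]\ra .\label{H}
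\end{align}
Every choice of $(g,a,B)$ occurs.
\end{lemma}
\begin{proof}
The anchor maps $K$ onto the vertical bundle and $V$ onto a complement, so $W$ is a graph. Let $A$ be the connection with this complement as horizontal bundle. As $V\perp K$, we have $\gamma=g+\la A,A\ra$ with $g$ positive definite. The condition $\alpha(x)\in W$ reads $\xi_x-i_xb=-\la A,x\ra$, so $\Phi+d_Gb$ has the form $\Phi(A,H)$. When $\xi=-\la A_0,\cdot\ra$, the condition says that $b-\la A_0\wedge a\ra$ is basic. Conversely, any $(g,a,B)$ gives in this way a graph containing $K$, and $V=W\cap K^\perp$.

Substituting $Y^A=Y^{A_0}-a(Y)$ in the graph gives (\ref{V}). Finally $H=H_0+db+CS(A)-CS(A_0)$. Along $A_t=A_0+ta$ we have $\frac{d}{dt}CS(A_t)=2\la a\wedge F_t\ra-d\la A_0\wedge a\ra$, and integrating gives (\ref{H}).
\end{proof}

We call $(g,A,H)$ the \emph{triple} of $V$. Since $e^{-b}V=\{(Y,0,-gY)\}\subset\cH_{\Phi(A,H)}$, Section \ref{red} shows that this is the triple used in \cite{bh}. It does not change if $(\Phi,V)$ is replaced by $(\Phi+d_G\beta,e^{-\beta}V)$. In particular we are free to shift a heterotic duality.

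\subsection{The Buscher rules}

For a $T$-invariant generalised metric put $g_{ij}=g(t_i,t_j)$, $A_i=A(t_i)$, $B_{ij}=b(t_i,t_j)$ and
\[
m_{ij}=g_{ij}+\la A_i,A_j\ra+B_{ij}.
\]
These are defined on $M$ and are unaffected by shifts. We call $V$ \emph{T-dualisable} if it is $T$-invariant and $\gamma(t_i,t_j)=g_{ij}+\la A_i,A_j\ra$ is positive definite. The matrix $m$ then has positive determinant.

\begin{proposition}\label{buscher}
If $V$ is T-dualisable, then $\hat V=\phi(V)$ is a T-dualisable generalised metric, and
\begin{equation}\label{rules}
\hat m=m^{-1},\qquad\hat A^i=A_j\hat m^{ji},\qquad\det(g_{ij})=(\det m)^2\det(\hat g^{ij}).
\end{equation}
After a shift, $\theta,\hat\theta$ are connections on $X,\hat X$, and there are a metric $\overline g$ and a $3$-form $\overline H$ on $M$ and a connection $A_0$ on $P_0$, with covariant derivative $\nabla$, such that
\begin{align*}
g&=\overline g+g_{ij}\theta^i\theta^j,\qquad A=A_0+A_i\theta^i,\\
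H&=\overline H+\big(\hat f_i-B_{ij}f^j+\la A_i,A_jf^j+2F_0\ra\big)\wedge\theta^i\\
&\quad+\big(\tfrac12dB_{ij}+\la\nabla A_i,A_j\ra\big)\wedge\theta^i\wedge\theta^j+\tfrac13\la A_i,[A_j,A_k]\ra\,\theta^i\wedge\theta^j\wedge\theta^k .
\end{align*}
The triple of $\hat V$ is given by the same formulas, with the same $\overline g,A_0,\overline H$ and with hatted and unhatted quantities exchanged.
\end{proposition}
\begin{proof}
Let $\theta$ be the connection on $X$ whose horizontal spaces are $g$-orthogonal to the fibres. Put $a=A_i\theta^i$ and $A_0=A-a$, which is a connection on $P_0$. By a shift we can arrange that the duality uses this $\theta$, and that
\[
b=\la A_0\wedge a\ra+B,\qquad B=\tfrac12B_{ij}\theta^i\wedge\theta^j .
\]
Then $\xi_x=i_xb-\la A,x\ra=-\la A_0,x\ra$. By (\ref{het}), $\hat\xi_x=\xi_x+\hat\theta_i(x)\theta^i$. This is a form on $\hat P$, so $\hat\theta_i(x)=0$ and $\hat\xi=\xi$. Hence $\Phi,\hat\Phi$ have the form (\ref{normal}), and expanding (\ref{H}) gives the formula for $H$.

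By (\ref{V}), $V$ is spanned by the vectors $Y-\overline gY$ for $Y\in TM$, and
\[
v_i=t_i-A_i-m_{ji}\theta^j .
\]
The map $\phi$ fixes $TM$, $T^*M$ and the adjoint bundle. By (\ref{swap}) and the first two rules in (\ref{rules}), taken as definitions,
\[
\phi(v_i)=m_{ji}\hat v^j,\qquad\hat v^j=\hat t^j-\hat A^j-\hat m^{ij}\hat\theta_i .
\]
So $\hat V$ again has the form (\ref{V}), with $\hat a=\hat A^i\hat\theta_i$ and with $\hat g^{ij},\hat B^{ij}$ read off from $\hat m$. As $\phi$ preserves the pairing, $g_{ik}=m_{ji}\hat g^{jl}m_{lk}$. Thus $\hat g$ is positive definite and the third rule holds. The symmetric part of $m^{-1}$ is positive definite because that of $m$ is. The formulas for the dual triple now follow from Lemma \ref{lift}.
\end{proof}

Conversely, two triples given by these formulas, with $dH=\la F\wedge F\ra$, come from the heterotic duality (\ref{normal}).

\section{T-duality of the equations of motion}\label{sec5}

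\subsection{The equations and their Lagrangian}

Let $\nabla^g$ be the Levi-Civita connection, $s_g$ its scalar curvature and $\Delta=g^{\mu\nu}\nabla^g_\mu\nabla^g_\nu$. Put $\nabla^{g,H}_YZ=\nabla^g_YZ+\frac12g^{-1}i_Zi_YH$, with Ricci tensor $Ric^{g,H}(Y,Z)=\mathrm{tr}(U\mapsto R^{g,H}(U,Y)Z)$. We use the usual inner product on forms, so that $|H|^2=\frac16H_{\alpha\beta\mu}H^{\alpha\beta\mu}$ and $|F|^2=\frac12\la F_{\alpha\beta},F^{\alpha\beta}\ra$. Define
\begin{align*}
\cE_{\mu\nu}&=Ric^{g,H}_{\mu\nu}+2\nabla^{g,H}_\mu(d\varphi)_\nu-\la F_{\mu\alpha},F_\nu{}^\alpha\ra,\\
\cY_\mu&=-(d_A^*F)_\mu+2F_\mu{}^\alpha\partial_\alpha\varphi-\tfrac12H_{\mu\alpha\beta}F^{\alpha\beta},\\
S&=s_g+4\Delta\varphi-4|d\varphi|^2-\tfrac12|H|^2-|F|^2 .
\end{align*}
The \emph{heterotic equations of motion} are $\cE=0$, $\cY=0$. The \emph{dilaton equation} is $S=0$.

\begin{remark}\label{sign}
The arXiv version of \cite{bh} prints $+\frac12|H|^2$ in the dilaton equation. That equation is not preserved by T-duality. Take the flat $\R\times T^3$ with trivial gauge field, $H=dy^1\wedge dy^2\wedge dy^3$ and $\varphi=x/\sqrt8$. Its dual along $y^3$ is the product of $\R$ with the Heisenberg nilmanifold, with $s_{\hat g}=-\frac12$, $\hat H=0$ and $\hat\varphi=\varphi$. With the plus sign the left hand sides are $0$ and $-1$. With the standard sign, used here, both are $-1$.
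\end{remark}

We recall the standard first variation. Given $V$, replace $\Phi$ by $\Phi(A,H)$, so that $V$ has coordinates $(g,0,0)$ in Lemma \ref{lift}. A variation of $V$ then has components $(\dot g,\dot a,\dot B)$, and these can be prescribed freely.

\begin{lemma}\label{var}
Vary $V$ with compact support, and vary $\varphi$ so that the density $\sigma=e^{-2\varphi}\vol_g$ is fixed. Then
\[
\int_X\dot S\,\sigma=\int_X\Big((\dot B^{\mu\nu}-\dot g^{\mu\nu})\cE_{\mu\nu}+2\la\dot a^\mu,\cY_\mu\ra\Big)\sigma .
\]
\end{lemma}
\begin{proof}
Indices on $\dot g$ are raised with $g$. We have $\dot\varphi=\frac14\mathrm{tr}\,\dot g$ and $\dot s_g=-\dot g^{\mu\nu}Ric^g_{\mu\nu}+\nabla^g_\mu\nabla^g_\nu\dot g^{\mu\nu}-\Delta\,\mathrm{tr}\,\dot g$. Integrating by parts, as in \cite[1.1]{per}, the first three terms of $S$ contribute $-\dot g^{\mu\nu}(Ric^g+2\nabla^gd\varphi)_{\mu\nu}$ to the integrand. Next, $\dot F=d_A\dot a$, and $\dot H=d\dot B+2\la\dot a\wedge F\ra$ by (\ref{H}). So the last two terms contribute
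\[
\dot g^{\mu\nu}\big(\tfrac14H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}+\la F_{\mu\alpha},F_\nu{}^\alpha\ra\big)-(H,d\dot B)-H^{\mu\alpha\beta}\la\dot a_\mu,F_{\alpha\beta}\ra-2(F,d_A\dot a).
\]
The adjoint of $d$ with respect to $\sigma$ is $d^*+2i_{\mathrm{grad}\,\varphi}$, and similarly for $d_A$. Thus the terms in $\dot a$ give $2\la\dot a^\mu,\cY_\mu\ra$. The others give the first term in the statement, because
\[
\cE_{\mu\nu}=(Ric^g+2\nabla^gd\varphi)_{\mu\nu}-\tfrac14H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}-\la F_{\mu\alpha},F_\nu{}^\alpha\ra-\tfrac12(d^*H+2i_{\mathrm{grad}\,\varphi}H)_{\mu\nu}.\qedhere
\]
\end{proof}

\subsection{Invariance of the Lagrangian}

For a metric $\gamma$ of any signature, a $3$-form $\Lambda$ and a function $\varphi$, put
\[
S_0(\gamma,\Lambda,\varphi)=s_\gamma+4\Delta\varphi-4|d\varphi|^2-\tfrac12|\Lambda|^2 .
\]
We need two Kaluza-Klein cases of O'Neill's formula for scalar curvature \cite[9.37]{bes}:
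\begin{align}
s_\gamma&=s_g+s_G-\tfrac12|F|^2&&\text{for }\gamma=g+\la A,A\ra,\label{on1}\\
s_\gamma&=s_{\overline\gamma}-2\Delta u-2|du|^2-\tfrac12e^{2u}|f|^2&&\text{for }\gamma=\overline\gamma+e^{2u}\theta^2 .\label{on2}
\end{align}
In (\ref{on1}), $s_G$ is the constant scalar curvature of $(G,c)$. In (\ref{on2}), $\theta$ is a connection with curvature $f$ on a circle bundle, and the right hand side is computed on the base. Both formulas hold in any signature, since they are rational identities in $c$ and the jets of the metric coefficients.

\begin{lemma}\label{kk}
The difference $S_0(g+\la A,A\ra,H-CS(A),\varphi)-S(g,A,H,\varphi)$ is a constant depending only on $(\g,c)$.
\end{lemma}
\begin{proof}
The three terms of $H-\la A\wedge F\ra+\frac16\la A\wedge[A\wedge A]\ra$ are orthogonal, and their squares are $|H|^2$, $|F|^2$ and a constant. The fibres have constant volume, so $\Delta\varphi$ and $|d\varphi|^2$ are the same on $P$ as on $X$. Now use (\ref{on1}).
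\end{proof}

\begin{lemma}\label{circle}
Consider a duality of circle bundles over $N$ and an invariant graph $\Gr(\gamma,b)\subset E_\Lambda$, with $\gamma$ non-degenerate and positive on the fibres. Then $\phi(\Gr(\gamma,b))=\Gr(\hat\gamma,\hat b)$ with $\hat\gamma$ non-degenerate. If $\varphi,\hat\varphi$ are functions on $N$ such that $e^{-2\varphi}\vol_\gamma$ and $e^{-2\hat\varphi}\vol_{\hat\gamma}$ have the same fibre integral, then
\[
S_0(\gamma,\Lambda+db,\varphi)=S_0(\hat\gamma,\hat\Lambda+d\hat b,\hat\varphi).
\]
\end{lemma}
\begin{proof}
A shift changes none of $\gamma$, $\hat\gamma$, $\Lambda+db$, $\hat\Lambda+d\hat b$. As the fibres are circles, we may therefore assume that $\gamma=\overline\gamma+e^{2u}\theta^2$ and $b=0$. By (\ref{swap}), $\phi(t-e^{2u}\theta)=e^{2u}(\hat t-e^{-2u}\hat\theta)$. So $\hat\gamma=\overline\gamma+e^{-2u}\hat\theta^2$ and $\hat b=0$. The condition on the densities says that $\varphi=\psi+\frac u2$ and $\hat\varphi=\psi-\frac u2$ for a function $\psi$ on $N$.

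We have $\Lambda=k+\hat f\wedge\theta$ and $\Delta_\gamma\varphi=\Delta_{\overline\gamma}\varphi+(du,d\varphi)$. Hence (\ref{on2}) gives
\begin{equation}\label{visible}
S_0(\gamma,\Lambda,\varphi)=S_0(\overline\gamma,k,\psi)-|du|^2-\tfrac12e^{2u}|f|^2-\tfrac12e^{-2u}|\hat f|^2 .
\end{equation}
The dual side is obtained by $(u,f,\hat f)\mapsto(-u,\hat f,f)$, which leaves the right hand side unchanged.
\end{proof}

\begin{proposition}\label{scalar}
Let $V$ be T-dualisable and $\hat V=\phi(V)$. Let $\varphi$ be a function on $M$ and put
\begin{equation}\label{dil}
\hat\varphi=\varphi-\tfrac12\log\det\big(g_{ij}+\la A_i,A_j\ra+B_{ij}\big).
\end{equation}
Then $\sigma=e^{-2\varphi}\vol_g$ and $\hat\sigma=e^{-2\hat\varphi}\vol_{\hat g}$ have the same fibre integral on $M$, and $S=\hat S$.
\end{proposition}
\begin{proof}
The fibre integral of $\sigma$ is $e^{-2\varphi}\det(g_{ij})^{1/2}\vol_{\overline g}$, so the first claim follows from (\ref{rules}). It follows that $e^{-2\varphi}\vol_\gamma$ and $e^{-2\hat\varphi}\vol_{\hat\gamma}$ have the same fibre integral on $P_0$, since the $G$-fibres carry the same volume form on both sides.

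Write $\Lambda,\hat\Lambda$ as in (\ref{ord}). For $0\le j\le n$, let $Q_j\to P_0$ be the torus bundle formed from the first $j$ circle factors of $\hat P$ and the last $n-j$ circle factors of $P$. Give it the closed $3$-form
\[
\Lambda_j=k+\sum_{i\le j}f^i\wedge\hat\theta_i+\sum_{i>j}\hat f_i\wedge\theta^i .
\]
Then $Q_{j-1}$ and $Q_j$ are circle bundles over a common base, and $\Lambda_j-\Lambda_{j-1}=d(\theta^j\wedge\hat\theta_j)$, with no sum. The isomorphism $\phi_j$ of this duality performs the exchange (\ref{swap}) for the index $j$ alone. So $\phi=\phi_n\cdots\phi_1$ on invariant sections.

Let $W_0$ be the lift of $V$ and put $W_j=\phi_j(W_{j-1})$. By Proposition \ref{iso}, $W_n$ is the lift of $\hat V$. The kernel of the projection $W_j\to TP_0$ is negative definite for $j=0$, because $V$ is T-dualisable. It is then negative definite for all $j$, because each $\phi_j$ preserves the pairing and this projection. So if $W_{j-1}$ is a graph, its metric is positive on the torus fibres and Lemma \ref{circle} applies to it.

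By induction each $W_j$ is a graph, and the lemma gives invariant dilatons $\varphi=\varphi_0,\dots,\varphi_n$ for which $S_0$ and the fibre integral of the density on $P_0$ are independent of $j$. The last property forces $\varphi_n=\hat\varphi$. Thus
\[
S_0(\gamma,H-CS(A),\varphi)=S_0(\hat\gamma,\hat H-CS(\hat A),\hat\varphi),
\]
and Lemma \ref{kk} gives $S=\hat S$.
\end{proof}

\subsection{Invariance of the equations}

\begin{proposition}\label{main}
Fix a heterotic duality and a T-dualisable generalised metric $V$. Let $(g,A,H)$ and $(\hat g,\hat A,\hat H)$ be the triples of $V$ and $\phi(V)$, and let $\varphi,\hat\varphi$ be functions on $M$ related by (\ref{dil}). Then $(g,A,H,\varphi)$ satisfies the heterotic equations of motion if and only if $(\hat g,\hat A,\hat H,\hat\varphi)$ does. The same holds for the dilaton equation.
\end{proposition}
\begin{proof}
The last claim is contained in Proposition \ref{scalar}. For the first, it is enough by symmetry to assume that the dual fields satisfy $\hat\cE=0$ and $\hat\cY=0$.

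Take any $T$-invariant, compactly supported variation $V_t$ of $V$, and define $\varphi_t$ by keeping $\sigma$ fixed. For small $t$ it is T-dualisable, so $\phi(V_t)$ is a compactly supported variation of $\phi(V)$. Define $\hat\varphi_t$ by (\ref{dil}). By Proposition \ref{scalar} we have $S_t=\hat S_t$, and the invariant density $\hat\sigma_t$ has the same fibre integral as $\sigma$, so it is also fixed. Lemma \ref{var} on $\hat X$ now gives
\[
\int_X\frac{dS_t}{dt}\Big|_{t=0}\sigma=\int_{\hat X}\frac{d\hat S_t}{dt}\Big|_{t=0}\hat\sigma=0 .
\]
By Lemma \ref{var} on $X$, the pair $(\cE,\cY)$ integrates to zero against every invariant, compactly supported $(\dot B-\dot g,2\dot a)$. But $\cE$ and $\cY$ are themselves invariant. They are therefore sections of vector bundles over $M$, tested against all compactly supported sections by a non-degenerate pairing. Hence $\cE=0$ and $\cY=0$.
\end{proof}

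\end{document}
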